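\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Kramers' law for arbitrary L\'evy noise\\ and metastability beyond regularly varying tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a finite dimensional dynamical system perturbed, additively or multiplicatively, by $\e Z$, where $Z$ is any L\'evy process with jumps. We assign an explicit price to each jump. The logarithm of the exit time from a neighbourhood of a hyperbolic sink or limit cycle is then given, as $\e\searrow0$, by the least total price of a sequence of jumps which leads out. This requires no moments, density, symmetry or regularity of the L\'evy measure. Under conditions of local controllability and confinement we obtain the metastable behaviour of systems with finitely many attractors: the transition times, the attractor visited next, and the states seen on every exponential time scale. For additive noise the transition time from a sink is asymptotically exponential. For tails of the type $\exp(-|z|^\beta)$, $0<\beta\le\infty$, the quasi-potential is the value of an impulse control problem with cost $\sum|v_k|^{\beta\wedge1}$. As an example we solve the Kramers problem for the Duffing oscillator, where an escape velocity takes the place of the barrier height.
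\end{abstract}

\section{Introduction}

Let a dissipative differential equation $\dot y=f(y)$ in $\RR^d$ have finitely many attractors, and let it be perturbed by $\e Z$, where $Z$ is a L\'evy process and $\e$ is small. The perturbed trajectory rests near one attractor for a long time and then passes quickly to another. A theory of this \emph{metastable} behaviour has to say how long the rest lasts and which attractor comes next. In the pathwise sense of Galves, Olivieri and Vares \cite{GOV}, it also has to say which attractor is seen by the time averages over a given time scale.

In dimension $d\ge2$ the answers are known for two kinds of noise: Brownian motion and processes with regularly varying tails. In this article we construct a quasi-potential for every L\'evy process with jumps and use it to address these questions.

\subsection{The Gaussian and the regularly varying case}

For Brownian noise the theory is due to Freidlin and Wentzell \cite{FW}. Transition times are of the order $\exp(V/\e^2)$, where the quasi-potential $V$ minimizes a quadratic action. Different transitions have different values of $V$, which produces a hierarchy of time scales.

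For regularly varying tails a transition is typically made by one big jump, and the waiting time grows like a power of $1/\e$. This goes back to Godovanchuk \cite{Go} and Imkeller and Pavlyukevich \cite{IP}. H\"ogele and Pavlyukevich \cite{HP14,HP15} treated Morse--Smale systems with multiplicative noise. They showed that the hierarchy collapses to a single time scale, on which the system behaves like a Markov chain. The contrast drawn in \cite{HP15} between these two pictures is our starting point. Wang and Rhee \cite{WR1,WR2} found a polynomial hierarchy for truncated regularly varying jumps, and an impulse control problem appears for stable noise in Anugu, Athreya and Borkar \cite{AAB}.

\subsection{Lighter tails}

The closest earlier result is due to Imkeller, Pavlyukevich and Wetzel \cite{IPW}. They considered the exit from an interval for a scalar equation with symmetric additive noise whose logarithmic tail varies regularly with index $\beta\ne1$. For the tail $\exp(-r^\beta)$ the logarithm of the mean exit time is of the order $\e^{-\beta}$ if $\beta<1$, and of the order $\e^{-1}|\log\e|^{1-1/\beta}$ if $\beta>1$. In the first case one jump causes the exit, and in the second a burst of many jumps. Scalar systems with Poisson noise were studied in the physics literature by Dykman \cite{Dy}. On the line the drift only opposes the exit, and it does not enter the answer. In higher dimensions the flow between the jumps can help, and to the best of our knowledge the problem has remained open.

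There are sample path large deviations for scalar L\'evy processes with Weibull and lognormal jumps \cite{BBRZ,SR}, and the cost $\sum|v_k|^\beta$ appears in \cite{BBRZ}. For the accelerated noise $\e Z_{t/\e}$ with light tails one is in the classical framework, see \cite[Chapter 5]{FW} and \cite{OH,PS}. For the noise $\e Z_t$ itself, H\"ogele and Wetzel \cite{HW} obtained large deviations for light-tailed bridges. They also showed that the unconditioned process is not exponentially tight in the Skorokhod space, which obstructs the usual approach through the contraction principle.

\subsection{The price of a jump and the hierarchy of time scales in the general case}

A transition requires a displacement of order one within a time of order one. If it is assembled from jumps of size $|v|$, each of them has to arrive in a time slot of length about $|v|\wedge1$. If $\nu$ is the L\'evy measure, this has a probability of about $(|v|\wedge1)\,\nu(z\colon\e z\approx v)$. This suggests the \emph{price}
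\[
c_\e(v)=\log^+\frac1{|v|}+\log^+\frac1{\nu(z\colon \e z\approx v)} .
\]
We let the flow act free of charge, and define the quasi-potential as the least total price of a sequence of jumps that performs the transition.

Theorem \ref{thm:exit} states that this gives the correct exponent of the exit time for every $\nu\neq0$. A Gaussian component of $Z$ never contributes. Theorem \ref{thm:meta} describes transitions across the boundaries of the domains of attraction and the hierarchy of metastable states. It applies when small displacements near the invariant sets are cheap, which is the situation opposite to that of \cite{HP15}. Theorem \ref{thm:reg} computes the limit of the quasi-potential for anisotropic tails of any index $\beta\in(0,\infty]$ and gives simple conditions for the hypotheses. As in \cite{FW} and \cite{IPW}, the time scales are found up to logarithmic equivalence. We do not determine prefactors.

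The main obstacle is that the ordinary small jumps of $\e Z$ have a high price although they occur all the time. We sort the jumps into dyadic size classes and discard every class that carries little displacement. The total price of the remaining jumps has bounded exponential moments of all orders below one, whatever $\nu$ is (Lemma \ref{lem:select}). These jumps are themselves a competitor in the definition of the quasi-potential, so that no topology on paths and no limiting rate function is needed. The restart argument for the exit time follows \cite{IPW}, and the passage from single transitions to long time scales uses the graph method of \cite{FW}.

\section{Object of study and main results}

\subsection{Deterministic dynamics}

Let $f\in C^2(\RR^d,\RR^d)$ generate a flow $\vp_t$ defined for all $t\ge0$. We write $B_r(A)$ for the open $r$-neighbourhood of $A$, and $O\Subset O'$ if $\overline O$ is a compact subset of $O'$. An attractor is a compact, invariant, asymptotically stable set. For the results on metastability we assume the following.

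\medskip\noindent\textbf{(D)} There are disjoint compact invariant sets $K^1,\dots,K^{\kappa'}$ such that every forward orbit converges to one of them. The first $\kappa\ge2$ of them are attractors, and the union of their domains of attraction $D^1,\dots,D^\kappa$ is dense in $\RR^d$.

\medskip\noindent Dissipative Morse--Smale systems with at least two attractors satisfy (D). The sets $K^i$ may also be chaotic.

\subsection{The random perturbation}

Let $Z$ be a L\'evy process in $\RR^m$ with L\'evy measure $\nu$, jump measure $N$ and compensated jump measure $\widetilde N$. Let $W$ be a Brownian motion independent of $N$. As in \cite{HP15} we consider the equation
\begin{equation}\label{eq:sde}
\begin{aligned}
X_t=x&+\int_0^tf(X_s)\,ds+\e\int_0^tH_\e(X_s)\,ds+\e\int_0^tF(X_s)\,dW_s\\
&+\int_0^t\!\int_{|z|\le1}G(X_{s-},\e z)\,\widetilde N(ds,dz)+\int_0^t\!\int_{|z|>1}G(X_{s-},\e z)\,N(ds,dz).
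\end{aligned}
\end{equation}

\noindent\textbf{(S.1)} $\nu\ne0$.

\smallskip\noindent\textbf{(S.2)} $F$ and $H_\e$ are locally Lipschitz, and $H_\e$ is locally bounded uniformly in $\e$. Furthermore $G\in C^2(\RR^d\times\RR^m,\RR^d)$ and $G(x,0)=0$.

\medskip\noindent There is a unique strong Markov solution $X=X^\e$ up to a possible explosion, see \cite[Chapter 6]{Ap}. We put
\[
g_v(x)=x+G(x,v),\qquad \sigma(x)=\partial_vG(x,0).
\]
The It\^o equation $dX=f(X)dt+\e\sigma(X_-)dZ$ corresponds to $G(x,v)=\sigma(x)v$. For the Marcus equation, $g_v$ is the time-one map of the vector field $\sigma(\cdot)v$. The drift and the Gaussian part of $Z$, and all correction terms, go into $H_\e$ and $F$. The noise is \emph{additive} if $F$, $H_\e$ and $G$ do not depend on $x$.

\paragraph{Price and speed.} Let $h(r)=\nu(|z|\ge r)$ and
\[
\omega_\e=-\log\max\big\{\sqrt\e,\ h\big(1/(2\sqrt\e)\big)\big\}\to\infty,\qquad \delta_\e=1/\omega_\e\to0 .
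\]
The set of jumps of $Z$ which realize an increment $v\ne0$ is
\[
E_\e(v)=\begin{cases}\{z\colon|\e z-v|\le\delta_\e|v|\},&|v|<1/\delta_\e,\\ \{z\colon|\e z|\ge1/\delta_\e\},&|v|\ge1/\delta_\e,\end{cases}
\]
and the \emph{price} of $v$ is
\begin{equation}\label{eq:price}
c_\e(v)=\log^+\frac1{|v|}+\log^+\frac1{\nu(E_\e(v))}\in[0,\infty].
\end{equation}
A \emph{speed} is a function $a_\e$ whose ratio to $\inf_{v\ne0}c_\e(v)/(|v|\wedge1)$ stays between two positive constants as $\e\to0$. We fix a speed.

\paragraph{Routes and the quasi-potential.} A \emph{route} is a finite sequence $u=(s_0,v_1,s_1,\dots,v_n,s_n)$ of waiting times $s_k\ge0$ and jumps $v_k\ne0$, with $n\ge0$. Its \emph{path} from $x$ follows the flow for the time $s_0$, applies $g_{v_1}$, follows the flow for the time $s_1$, and so on. It ends at
\[
\Phi_u(x)=\vp_{s_n}\circ g_{v_n}\circ\dots\circ g_{v_1}\circ\vp_{s_0}(x).
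\]
The position $y_t$ at time $t$ is taken after all jumps made up to and including time $t$. The route has \emph{duration} $\sum s_k$, \emph{length} $|u|=\sum|v_k|$ and \emph{price} $c_\e(u)=\sum c_\e(v_k)$. The quasi-potential is
\begin{equation}\label{eq:V}
V_\e(A,B)=\inf\{c_\e(u)\colon \Phi_u(x)\in B\text{ for some }x\in A\}.
\end{equation}
The next two hypotheses concern only this deterministic control problem. They are not needed for the exit problem, and Theorem \ref{thm:reg} gives sufficient conditions for them.

\medskip\noindent\textbf{(S.3) Local controllability.} For each $\gamma>0$ there are $r,T>0$ with the following property. For every $\eta>0$, if $\e$ is small, then for all $i$ and all $x,y\in B_r(K^i)$ some route of duration at most $T$ and price at most $\gamma a_\e$ leads from $x$ to $B_\eta(y)$.

\smallskip\noindent\textbf{(S.4) Confinement.} For each $M$ there is $R$ such that, for small $\e$, a route of price at most $Ma_\e$ has no jump larger than $R$, and its paths from $\bigcup_iB_1(K^i)$ stay in $B_R(0)$.

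\subsection{The main results and examples}

The phrase ``with high probability'' means with probability tending to $1$ as $\e\to0$.

\begin{thm}[Kramers' law]\label{thm:exit}
Assume \emph{(S.1--2)}. Let $K$ be a hyperbolic stable equilibrium or a hyperbolic stable limit cycle with domain of attraction $D$. Let $O_-\Subset O\Subset O_+\Subset D$ be open sets containing $K$, and suppose that
\begin{equation}\label{eq:nondeg}
\lim_{|v|\to\infty}\inf_{x\in O_+}|G(x,v)|=\infty,\qquad \limsup_{\e\to0}V_\e(K,O_+^c)/a_\e<\infty .
\end{equation}
Let $\tau$ be the first exit time of $X$ from $O$, and let the forward orbit of $x$ lie in $O$. Then for every $\gamma>0$, with high probability,
\[
(1-\gamma)V_\e(K,O_-^c)\le\log\tau\le(1+\gamma)V_\e(K,O_+^c).
\]
For small $\e$ the same bounds hold for $\log\EE_x\tau$.
\end{thm}

For the equation $dX=f(X)dt+\e\,dZ$ condition \eqref{eq:nondeg} holds for every $Z$ with $\nu\ne0$. Indeed, one can take $v$ with $c_\e(v)\le Ca_\e(|v|\wedge1)$ and repeat it, without waiting, until the path has left $O_+$. The same applies to $G(x,v)=\sigma v$ with an injective matrix $\sigma$. The sets $O_\pm$ may be arbitrarily close to $O$. They play the role of the interior and the closure in a large deviation principle.

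We turn to systems with several attractors. For $i\ne j$ we say that $V_{ij}\in[0,\infty]$ exists if
\begin{equation}\label{eq:Vij}
V_{ij}=\lim_{r\to0}\liminf_{\e\to0}\frac{V_\e(B_r(K^i),B_r(K^j))}{a_\e}=\lim_{r\to0}\limsup_{\e\to0}\frac{V_\e(B_r(K^i),B_r(K^j))}{a_\e}.
\end{equation}
By a diagonal argument, every sequence $\e_n\to0$ has a subsequence along which all $V_{ij}$ exist. The next theorem also holds along such subsequences, with the same proof.

A \emph{forest} is a set of arrows $i\to j$ on $\{1,\dots,\kappa'\}$ without cycles and with at most one arrow leaving each index. Its \emph{roots} are the indices that no arrow leaves. For $\lambda>0$ its weight is
\[
\sum_{i\to j}V_{ij}+\lambda\cdot\#\{\text{roots}\}.
\]
Let $\mathcal M(\iota,\lambda)$ be the set of roots to which $\iota$ is led in the forests of minimal weight. This set changes at only finitely many values of $\lambda$. Finally, fix $r_0>0$ with $B_{r_0}(K^j)\Subset D^j$ for all $j\le\kappa$. For $\iota\le\kappa$ define
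\[
\TT=\inf\Big\{t\ge0\colon X_t\in\bigcup_{j\le\kappa,\,j\ne\iota}B_{r_0}(K^j)\Big\},\qquad V_\iota=\min_{j\le\kappa,\,j\ne\iota}V_{\iota j}.
\]

\begin{thm}[Metastability]\label{thm:meta}
Assume \emph{(D)} and \emph{(S.1--4)}, and let all $V_{ij}$ exist. Let $\iota\le\kappa$ and $x\in D^\iota$.
\begin{enumerate}
\item If $V_\iota<\infty$, then $a_\e^{-1}\log\TT\to V_\iota$ in probability. With high probability the attractor $K^j$ reached at time $\TT$ satisfies $V_{\iota j}=V_\iota$.
\item Let $\lambda>0$ and $t_\e=e^{\lambda a_\e}$. The measure $t_\e^{-1}\int_0^{t_\e}\delta_{X_t}dt$ approaches, weakly in probability, the set of $\vp$-invariant probability measures on $\bigcup_{j\in\mathcal M(\iota,\lambda)}K^j$. In particular, if $\mathcal M(\iota,\lambda)=\{j\}$ and $K^j$ carries a unique invariant probability measure $P^j$, then
\[
\frac1{t_\e}\int_0^{t_\e}\psi(X_t)\,dt\to\int\psi\,dP^j\quad\text{in probability for all }\psi\in C_b(\RR^d).
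\]
\item If $V_\iota<\infty$, the noise is additive and $K^\iota$ is a hyperbolic equilibrium, then there are numbers $\theta_\e$, independent of $x$, such that $\TT/\theta_\e$ converges in law to the standard exponential distribution.
\end{enumerate}
\end{thm}

The quasi-potential has an explicit limit if the logarithm of the tail is regular.

\medskip\noindent\textbf{(R$_\beta$)}, $0<\beta<\infty$. There are a continuous increasing function $L$ with $L(0)=0$, regularly varying at infinity with index $\beta$, and a continuous, positively $1$-homogeneous function $q$ on $\RR^m$, positive off the origin, such that
\[
\lim_{\eta\to0}\limsup_{|z|\to\infty}\Big|1+\frac{\log\nu(B_{\eta|z|}(z))}{L(q(z))}\Big|=0 .
\]
In this case we put $a_\e=\inf_{0<s\le1}\,s^{-1}\big(\log(1/s)+L(s/\e)\big)$.

\smallskip\noindent\textbf{(R$_\infty$)} The measure $\nu$ has bounded support. In this case we put $q(v)=\inf\{t>0\colon v\in t\supp\nu\}\in(0,\infty]$ for $v\neq0$, and $a_\e=\e^{-1}\log(1/\e)$.

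\medskip\noindent For example, (R$_\beta$) holds if $\nu$ has a density $\exp(-(1+o(1))L(q(z)))$ at infinity. For $L(r)=r^\beta$ one finds
\begin{equation}\label{eq:speeds}
a_\e\sim\begin{cases}\e^{-\beta},&0<\beta\le1,\\ \beta(\beta-1)^{1/\beta-1}\,\e^{-1}(\log1/\e)^{1-1/\beta},&1<\beta<\infty,\end{cases}
\end{equation}
in agreement with the scalar rates of \cite{IPW}.

Let $\bar g_v=g_v$ if $\beta<1$. If $\beta\ge1$, let $\bar g_v$ be the time-one map of $\sigma(\cdot)v$, wherever it is defined. A \emph{limit route} is a route in which $\bar g_v$ replaces $g_v$, with the price
\[
c(u)=\sum_kq(v_k)^{\beta\wedge1}.
\]
Let $V(A,B)$ be the infimum of $c(u)$ over the limit routes from $A$ to $B$.

\begin{thm}[Regular tails]\label{thm:reg}
Assume \emph{(S.1--2)} and \emph{(R$_\beta$)} with $0<\beta\le\infty$. If $\beta=1$, assume also that $g_v=\bar g_v$, as is the case for $G(x,v)=\sigma v$ and for Marcus equations. Then $a_\e$ is a speed, and the following statements hold.
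\begin{enumerate}
\item In the setting of Theorem \ref{thm:exit}, with high probability,
\[
V(K,O_-^c)-\gamma\le a_\e^{-1}\log\tau\le V(K,O_+^c)+\gamma .
\]
\item Under \emph{(D)} and \emph{(S.3--4)} all $V_{ij}$ exist, and $V_{ij}=\lim_{r\to0}V(B_r(K^i),B_r(K^j))$.
\item Condition \emph{(S.3)} holds if $q$ is bounded on the unit sphere and each $K^i$ is of one of two types:
\begin{enumerate}
\item $K^i$ is the $\omega$-limit set of one of its points, and $\sigma$ has rank $d$ on $K^i$;
\item $K^i=\{\fs\}$, and $(\sigma(\fs),A\sigma(\fs),\dots,A^{d-1}\sigma(\fs))$ has rank $d$, where $A=Df(\fs)$.
\end{enumerate}
\item Condition \emph{(S.4)} holds if there is a continuous function $\Psi$ with compact sublevel sets which does not increase along the flow outside a compact set and, for each $R$, satisfies $\Psi(g_v(x))\le\Psi(x)+C_R|v|$ for $|v|\le R$.
\end{enumerate}
\end{thm}

Thus all tails lighter than exponential lead to a linear cost, and for them the It\^o and the Marcus equation have the same quasi-potential.

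\begin{exa}
Consider the Duffing oscillator with a random force,
\[
\ddot x+b\dot x+U'(x)=\e\dot Z,\qquad U(x)=\frac{x^4}4-\frac{x^2}2,\qquad b>0,
\]
where the scalar process $Z$ satisfies (R$_\beta$) with $q(z)=|z|$. The noise acts only on the velocity $p=\dot x$. The rank condition 3(b) holds at all three equilibria, and $(p^2+2U(x)+\frac12)^{1/2}$ can serve as $\Psi$. Hence Theorem \ref{thm:meta} applies. Let $v_*$ be the infimum of the speeds $w>0$ for which the orbit of $(1,-w)$ reaches $x=0$. We claim that the passage time $\TT$ to the other well is asymptotically exponential, with
\[
a_\e^{-1}\log\TT\to v_*^{\,\beta\wedge1}\quad\text{in probability.}
\]

For $0\le x\le1$ and $p\ne0$, let $\Theta(x,p)=w(1)$, where $w'(\xi)=b+|U'(\xi)|/w(\xi)$ and $w(x)=|p|$. The right-hand side decreases in $w$, so $\Theta$ is increasing and $1$-Lipschitz in $|p|$. It extends continuously to $p=0$, and $\Theta(0,0)=v_*$. For $x\ge1$ put $\Theta=(p^2+2U(x)+\frac12)^{1/2}$, which is $1$-Lipschitz in $p$ and does not increase along the flow. In the strip $0<x<1$ the derivative of $\Theta$ along the flow is $0$ for $p<0$ and $-2bp\,\partial_p\Theta\le0$ for $p>0$.

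A route between small neighbourhoods of $(1,0)$ and $(-1,0)$ has to reach the line $x=0$, where $\Theta\ge v_*$. Therefore $\sum|v_k|^{\beta\wedge1}\ge(\sum|v_k|)^{\beta\wedge1}\ge(v_*-o(1))^{\beta\wedge1}$. Conversely, one kick slightly stronger than $v_*$ takes the particle slowly over the barrier, after which it follows the unstable separatrix into the left well. This proves the claim.
\end{exa}

\begin{exa}
For $\beta<1$ the principle of a single big jump, valid on the line \cite{IPW}, fails in the plane. Let $f(x,y)=(-x,-2y)$ and $G=(v,v)$, with $Z$ as in the previous example, and let $O=\{|x|<1,\,|y|<1,\,xy>-\eta\}$. One jump from the origin leads out of $O$ only if $|v|\ge1$. The route $(0,s,\log2,-3s/8,0)$ ends at $(s/8,-s/8)$, which is outside $\overline O$ for $s=9\sqrt\eta$. For small $\eta$ its price is far below $1$. Hence the exit occurs long before a sufficiently big jump arrives.
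\end{exa}

\section{Proof}

\subsection{Preliminary results on bounded time intervals}\label{sec:prelim}

In this subsection we assume that $f$, $F$, $H_\e$ and $G$ vanish for $x$ outside a ball. This can be arranged by a smooth cut-off, which changes neither $X$ nor the path of a route until they have left a prescribed bounded set. Constants $c,C>0$ may change from line to line and do not depend on $\e$ or on the initial point.

\begin{lem}\label{lem:gronwall}
For all $T,\ell$ there is $C$ such that the following holds for routes of duration at most $T$ and length at most $\ell$.
\begin{enumerate}
\item If $u$ and $u'$ have the same number of jumps, zero jumps being allowed, then
\[
|\Phi_u(x)-\Phi_{u'}(x')|\le C\Big(|x-x'|+\sum|s_k-s_k'|+\sum|v_k-v_k'|\Big).
\]
\item Let $u$ have distinct positive jump times $t_k$ and the path $y$ from $x$. If
\[
Y_t=x+\int_0^tf(Y_s)\,ds+\sum_{t_k\le t}G(Y_{t_k-},v_k)+R_t,
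\]
then $\sup_t|Y_t-y_t|\le C\sup_t|R_t|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|v|,|v'|\le\ell$ the maps $\vp_s$ and $G(\cdot,v)$ have Lipschitz constants $e^{Cs}$ and $C|v|$. Moreover $|\vp_s-\vp_{s'}|\le C|s-s'|$ and $|g_v-g_{v'}|\le C|v-v'|$. The first claim follows by exchanging the factors of $\Phi_u$ one at a time. The second is Gronwall's inequality for the measure $dt+\sum|v_k|\delta_{t_k}$.
\end{proof}

By the definition of a speed, a route with no jump larger than $R\ge1$ satisfies
\begin{equation}\label{eq:length}
|u|\le CR\,c_\e(u)/a_\e .
\end{equation}

\begin{lem}\label{lem:price}
The following statements hold for small $\e$.
\begin{enumerate}
\item $c_\e(v)\ge\omega_\e$ for all $v\ne0$.
\item If $A$ is a Borel subset of a shell $\{r\le|z|\le4r\}$, $r>0$, or of $\{|\e z|\ge1/\delta_\e\}$, then
\[
\int_A\frac{\nu(dz)}{\nu(E_\e(\e z))}\le C\omega_\e^m ,
\]
where $C$ depends only on $m$. Hence, if $\nu(A)>0$, some $z\in A$ satisfies $\nu(E_\e(\e z))\ge\nu(A)/(C\omega_\e^m)$.
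\item $c\,\omega_\e\le a_\e\le C\e^{-1}\log(1/\e)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. If $|v|\le\sqrt\e$, the first term of \eqref{eq:price} is at least $\omega_\e$. Otherwise $E_\e(v)\subset\{|z|\ge1/(2\sqrt\e)\}$, and the second term is at least $\omega_\e$.

2. Take $A\cap\{|\e z|\ge1/\delta_\e\}$ as one piece, and cut the rest of $A$ into at most $C\delta_\e^{-m}$ pieces of diameter at most $\delta_\e r$. Each piece is contained in $E_\e(\e z)$ for each of its points $z$. It therefore contributes at most $1$ to the integral.

3. The lower bound follows from 1. For the upper bound apply 2 to a fixed shell of positive measure. Since $\omega_\e\le\log(1/\e)$, this shell contains a point $z$ with $c_\e(\e z)\le2\log(1/\e)$.
\end{proof}

For $\rho\in(0,1/2)$ we write \eqref{eq:sde} in the form
\begin{equation}\label{eq:split}
X_t=x+\int_0^tf(X_s)\,ds+\sum_{s\le t,\ |\Delta Z_s|>\rho}G(X_{s-},\e\Delta Z_s)+R^\rho_t .
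\end{equation}
Let $\mathcal G_\rho$ be the $\sigma$-algebra generated by the jumps of $Z$ larger than $\rho$.

\begin{lem}\label{lem:small}
Let $T,M,\eta>0$. If $\rho$ is small enough, then for small $\e$ and all $x$
\[
\PP_x\Big(\sup_{t\le T}|R_t^\rho|>\eta\,\Big|\,\mathcal G_\rho\Big)\le e^{-Ma_\e}.
\]
\end{lem}

\begin{proof}
The process $R^\rho$ is the sum of a drift bounded by $C_\rho\e$ and of stochastic integrals with respect to $W$ and to $\widetilde N$ on $\{|z|\le\rho\}$. By independence these remain martingales when $\mathcal G_\rho$ is added to the initial $\sigma$-algebra. Let $S$ be a coordinate of their sum, taken with either sign. Its jumps are bounded by $J=C\rho\e$, and $\langle S\rangle_T\le C\e^2$. By It\^o's formula, $\exp\big(\theta S_t-J^{-2}(e^{\theta J}-1-\theta J)\langle S\rangle_t\big)$ is a supermartingale for $\theta>0$. The choice $\theta=J^{-1}\log(1/\e)$ gives
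\[
\PP_x\Big(\sup_{t\le T}S_t\ge\frac\eta{2d}\,\Big|\,\mathcal G_\rho\Big)\le\exp\Big(-\frac{c\,\eta\log(1/\e)}{\rho\e}+\frac{C}{\rho^2\e}\Big),
\]
with $c$ independent of $\rho$. The claim follows from Lemma \ref{lem:price}.3.
\end{proof}

The next lemma is the main estimate. It replaces all assumptions on the tail of $\nu$.

\begin{lem}\label{lem:select}
Let $T,\rho>0$ and $\gamma,\eta\in(0,1)$. Consider the jumps $\e\Delta Z_t$ with $t\le T$ and $|\Delta Z_t|>\rho$. One can discard some of them, of total size at most $\eta$, in such a way that the random route $u$ of duration $T$ formed by the others satisfies, for small $\e$,
\[
\EE\,e^{(1-\gamma)c_\e(u)}\le2 .
\]
\end{lem}

\begin{proof}
Divide $\{|z|>\rho\}$ into the class $A_0$, where $|\e z|>1/2$, and the classes $A_k$, $k\ge1$, where $2^{-k-1}<|\e z|\le2^{-k}$. Let $N_k$ be the number of jumps in $A_k$ up to time $T$, and let $S_k$ be their total price. We discard the class $k$ if
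\[
N_k<n_k:=\eta\,(1-2^{-\gamma/2})\,2^{k(1-\gamma/2)} .
\]
Since $n_0<1$, no jump in $A_0$ is discarded. The discarded jumps have a total size of at most $\sum_kn_k2^{-k}\le\eta$.

For $z\in A_k$, Lemma \ref{lem:price}.1 and \eqref{eq:price} give
\[
e^{(1-\gamma)c_\e(\e z)}\le e^{-\gamma\omega_\e/2}\,e^{(1-\gamma/2)c_\e(\e z)}\le e^{-\gamma\omega_\e/2}\,2^{(k+1)(1-\gamma/2)}\Big(1+\frac1{\nu(E_\e(\e z))}\Big).
\]
We have $\nu(A_k)\le h(\rho)$, and each $A_k$ is a union of at most $C\log\omega_\e$ sets as in Lemma \ref{lem:price}.2. Hence
\[
\mu_k:=T\int_{A_k}e^{(1-\gamma)c_\e(\e z)}\,\nu(dz)\le\frac{p_\e}{e}\,n_k,\qquad p_\e:=C\omega_\e^{m+1}e^{-\gamma\omega_\e/2}\to0,
\]
where $C$ does not depend on $k$. For every integer $j\ge n_k$ the Poisson structure of the jumps yields
\[
\EE\big[e^{(1-\gamma)S_k};\,N_k=j\big]\le\frac{\mu_k^j}{j!}\le\Big(\frac{e\mu_k}j\Big)^j\le p_\e^{\,j}.
\]
The classes are independent, and a discarded class contributes the factor $1$. For $p_\e\le1/2$ we obtain
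\[
\EE\,e^{(1-\gamma)c_\e(u)}\le\prod_{k\ge0}\big(1+2p_\e^{\,n_k\vee1}\big).
\]
The product tends to $1$, because $n_k$ grows geometrically.
\end{proof}

\begin{prp}[Upper bound]\label{prp:upper}
Let $T,R,M,\eta>0$ and $\gamma\in(0,1)$. For small $\e$ there is a random route $u$ of duration $T$ with the following property. For every $x$ and every threshold $\Lambda\le Ma_\e$, outside an event of probability at most $3e^{-(1-\gamma)\Lambda}$,
\begin{enumerate}
\item $c_\e(u)<\Lambda$;
\item if no jump of $u$ exceeds $R$, then its path $y$ from $x$ satisfies $\sup_{t\le T}|X_t-y_t|\le\eta$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose $\rho$ by Lemma \ref{lem:small} and $u$ by Lemma \ref{lem:select}, both with a small $\eta'$ in place of $\eta$. Outside an event of probability at most $2e^{-(1-\gamma)\Lambda}+e^{-Ma_\e}$ we have $c_\e(u)<\Lambda$ and $\sup|R^\rho|\le\eta'$. In \eqref{eq:split} we move the discarded jumps into the remainder, which is then at most $C\eta'$. If no jump of $u$ exceeds $R$, then \eqref{eq:length} bounds $|u|$ independently of $\eta'$. Lemma \ref{lem:gronwall}.2 completes the proof.
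\end{proof}

A route of price below $\omega_\e$ has no jumps. The threshold $\Lambda=\omega_\e$ therefore shows that, on a bounded time interval, $X$ stays arbitrarily close to the deterministic orbit with high probability. Without the cut-off this holds uniformly for $x$ in compact sets. We express it by saying that $X$ \emph{follows the flow}.

\begin{prp}[Lower bound]\label{prp:lower}
Let $T,R,M,\eta,\gamma>0$. There is $c>0$ such that the following holds for small $\e$. For every route $u$ with duration at most $T$, jumps at most $R$ and price at most $Ma_\e$, there is $T'\le T+1$ such that for all $x$
\[
\PP_x\big(|X_{T'}-\Phi_u(x)|\le\eta\big)\ge c\,e^{-(1+\gamma)c_\e(u)} .
\]
\end{prp}

\begin{proof}
By \eqref{eq:length} we have $|u|\le\ell$ with $\ell=\ell(R,M)$. Let $\rho,\theta>0$ be small. A jump with $|v|\le2\rho\e$ costs at least $\log(1/\e)$. By Lemma \ref{lem:price}.3 the route has at most $CM/\e$ such jumps, and their total size is at most $CM\rho$. We delete them. This lowers the price and, by Lemma \ref{lem:gronwall}.1, moves the endpoint by at most $C\rho$. Let $(s_0,v_1,\dots,v_n,s_n)$ be the remaining route. Now $E_\e(v_k)\subset\{|z|>\rho\}$ for all $k$.

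Between the waiting periods $s_{k-1}$ and $s_k$ we insert a time slot of length $\theta(|v_k|\wedge1)$. The total time becomes $T'\le T+\theta\ell\le T+1$. Let $\mathcal E\in\mathcal G_\rho$ be the event that, for each $k$, the process $Z$ has exactly one jump in $E_\e(v_k)$ during the $k$-th slot, and that it has no other jumps larger than $\rho$ up to time $T'$. Then
\[
\PP(\mathcal E)=e^{-T'\nu(|z|>\rho)}\prod_{k=1}^n\theta\,(|v_k|\wedge1)\,\nu(E_\e(v_k))\ge e^{-(T+1)h(\rho)}\,\theta^n\,e^{-c_\e(u)} .
\]
Since $n\le c_\e(u)/\omega_\e$, we have $\theta^n\ge e^{-\gamma c_\e(u)}$ for small $\e$.

On $\mathcal E$ the jumps in \eqref{eq:split} form a route. Its waiting times differ from the $s_k$ by at most $\theta\ell$ in total, and its jumps differ from the $v_k$ by at most $\delta_\e\ell$ in total. By Lemma \ref{lem:gronwall},
\[
|X_{T'}-\Phi_u(x)|\le C\Big(\rho+\theta+\delta_\e+\sup_{t\le T+1}|R^\rho_t|\Big),
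\]
with $C$ independent of $\rho$ and $\theta$. By Lemma \ref{lem:small}, for small $\rho$ and $\theta$ this is at most $\eta$ with conditional probability at least $1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exit}}

We return to the original coefficients and use the results of Section \ref{sec:prelim} with a cut-off outside the bounded region under consideration. The following two deterministic lemmas are proved in the Appendix. A route \emph{leads out of} a set if its path meets the complement of that set.

\begin{lem}\label{lem:linger}
Let $Q$ be compact and $U$ open, and let each orbit starting in $Q$ converge to a compact subset of $U$. For all $T,\ell>0$ there is an integer $N$ with the following property. If a route has length at most $\ell$ and duration at least $NT$, and its path stays in $Q$ during $[0,NT]$, then $y_{kT}\in U$ for some $1\le k\le N$.
\end{lem}

\begin{lem}\label{lem:start}
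Let $K$ and $D$ be as in Theorem \ref{thm:exit}, let $O_1\Subset O_2\Subset D$ be open sets containing $K$, and let $\ell>0$. For all small $r>0$ the following holds. If $x,x'\in B_{2r}(K)$ and $|x-x'|\le r$, then a route of length at most $\ell$ which leads from $x$ out of $O_2$ also leads from $x'$ out of $O_1$.
\end{lem}

Put $V_\pm=V_\e(K,O_\pm^c)$. Then $\omega_\e\le V_-\le V_+\le Ma_\e-1$ for some $M$ and small $\e$. Choose $R\ge1$ such that $g_v(x)\notin O_+$ whenever $x\in O_+$ and $|v|\ge R/2$. Let $\ell$ be the bound \eqref{eq:length} for the price $Ma_\e$. Choose open sets with
\[
O_-\Subset O_-'\Subset O\Subset O_+'\Subset O_+ .
\]
Take $r$ from Lemma \ref{lem:start} for the pairs $(O_-,O_-')$ and $(O_+',O_+)$. Take $N$ from Lemma \ref{lem:linger} for $Q=\overline{O_+}$, $U=B_{r/2}(K)$ and $T=1$.

\paragraph{1. The lower bound.} Let $x\in B_r(K)$, and choose $x'\in K$ with $|x-x'|<r$. Apply Proposition \ref{prp:upper} on $[0,N]$ with the threshold $V_-$ and a small $\eta$. A route of price below $V_-$ does not lead from $x'$ out of $O_-$. So it has no jump larger than $R$, and its length is at most $\ell$. By the two lemmas, its path from $x$ stays in $O_-'$ and visits $B_{r/2}(K)$ at one of the times $1,\dots,N$. Hence, except with probability $3e^{-(1-\gamma)V_-}$, the process stays in $O$ during $[0,N]$ and visits $B_r(K)$ at one of these times.

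From the initial point in the theorem, $X$ follows the flow into $B_r(K)$ at a fixed integer time without leaving $O$. If it then exits by time $t$, the exceptional event above occurs after its last visit to $B_r(K)$ at an integer time before $\tau$. Summing over the integer times, we get
\[
\PP_x(\tau\le t)\le o(1)+3(t+1)e^{-(1-\gamma)V_-}.
\]
The choice $t=e^{(1-2\gamma)V_-}$ gives the lower bounds, since $\gamma$ is arbitrary.

\paragraph{2. The upper bound.} We show that there are $T_2,c>0$ such that for small $\e$
\begin{equation}\label{eq:attempt}
\inf_{x\in O}\PP_x(\tau\le T_2)\ge c\,e^{-(1+\gamma)V_+}.
\end{equation}
The Markov property then gives $\EE_x\tau\le Ce^{(1+\gamma)V_+}$, and Markov's inequality finishes the proof.

Take a route of price at most $V_++1$ from $K$ out of $O_+$, and stop it at its first exit. Suppose first that it has a jump with $|v|>R$. Every jump of $Z$ in $E_\e(v)$ throws $X$ out of $O$. Such a jump occurs in $[0,1]$ with probability at least $\frac12(\nu(E_\e(v))\wedge1)\ge\frac12e^{-V_+-1}$, so \eqref{eq:attempt} holds.

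Otherwise the route has length at most $\ell$. By Lemma \ref{lem:linger} a final piece $u$ of it, of duration at most $N+1$, starts at a point $y\in B_{r/2}(K)$. The set $K$ is a point or a periodic orbit and attracts $O$ uniformly. Hence there is $T_1$, independent of $y$, such that the orbit of each $x\in O$ comes within distance $r$ of $y$ by time $T_1$. We wait until then and run $u$. By Lemma \ref{lem:start} this leads out of $O_+'$. Stopping the route there and applying Proposition \ref{prp:lower}, we obtain \eqref{eq:attempt}. \qed

\subsection{Proof of Theorem \ref{thm:meta}}\label{sec:meta}

Fix $\lambda>0$, put $M=\lambda+2$, and take $R\ge1$ from (S.4). Let $\ell$ be the bound \eqref{eq:length} for the price $Ma_\e$. Let $\gamma>0$ be small. Choose $r<r_0\wedge\frac12$ so small that the sets $B_{2r}(K^i)$ are disjoint, that (S.3) holds for $\gamma$ with the radius $2r$, and that for small $\e$
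\begin{equation}\label{eq:r}
V_\e(B_{2r}(K^i),B_{2r}(K^j))\ge\big((V_{ij}\wedge M)-\gamma\big)\,a_\e,\qquad i\ne j .
\end{equation}
Put $U_i=B_r(K^i)$.

\paragraph{1. Routes of bounded duration.} We claim that there is $T\ge1$ with the following property. If $V_{ij}\le\lambda$, $\eta>0$ and $\e$ is small, then from each $x\in U_i$ some route of duration at most $T-1$ and price at most $(V_{ij}+(\kappa'+1)\gamma)a_\e$ leads to $B_\eta(K^j)$.

Take a route from $U_i$ to $U_j$ of price at most $(V_{ij}+\gamma)a_\e$. Extract the piece of its path from the last visit to $\overline U_i$ to the next visit to one of the sets $\overline U_k$. Repeat this from the last visit to $\overline U_k$, until $\overline U_j$ is reached. We obtain fewer than $\kappa'$ pieces. They stay in $B_R(0)$ and avoid $\bigcup U_k$ between their endpoints. By Lemma \ref{lem:linger} their durations are bounded independently of $\e$.

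By (S.3) we can go from $x$ to a point arbitrarily close to the start of the first piece. By Lemma \ref{lem:gronwall}.1 this piece then ends in the corresponding set $B_{2r}(K^k)$. We continue in the same way, and finally use (S.3) to reach $B_\eta(K^j)$. There are at most $\kappa'$ connections. Each has price at most $\gamma a_\e$, and a duration bounded independently of $\eta$. This proves the claim.

Concatenating two such routes, for large $\lambda$ and arbitrarily small $\gamma$ and $\eta$, gives
\begin{equation}\label{eq:triangle}
V_{ik}\le V_{ij}+V_{jk}\qquad\text{for distinct }i,j,k.
\end{equation}
Furthermore, by (D) each $K^i$ with $i>\kappa$ meets the closure of some $D^j$. Routes without jumps then show that
\begin{equation}\label{eq:free}
\text{for each }i>\kappa\text{ there is }j\le\kappa\text{ with }V_{ij}=0 .
\end{equation}

\paragraph{2. The embedded Markov chain.} From $x\in D^\iota$ the process follows the flow into $U_\iota$ in a fixed time, so we may assume $x\in U_\iota$. We observe $X$ at those of the \emph{grid times} $0,T,2T,\dots$ at which it lies in $\bigcup U_i$. The passage from one observation to the next is a \emph{step}. Take $N$ from Lemma \ref{lem:linger} for $Q=\overline{B_R(0)}$, $U=\bigcup B_{r/2}(K^i)$, $T$ and $\ell$. We call a step from $U_i$ \emph{regular} if it lasts at most $NT$, stays in $B_{R+1}(0)$, and ends in a set $U_j$ with $j=i$ or $V_{ij}\le\lambda$.

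We apply Proposition \ref{prp:upper} on $[0,NT]$ with $\eta=r/2$. With the threshold $Ma_\e$ it shows that the first two requirements fail with probability at most $3e^{-(1-\gamma)Ma_\e}$. With the threshold $\Lambda$ given by the right-hand side of \eqref{eq:r}, it shows that $X$ visits $U_j$ during $[0,NT]$ with probability at most $3e^{-(1-\gamma)\Lambda}$.

For a lower bound let $V_{ij}\le\lambda$. Choose $\eta$ so small that the flow keeps $B_{2\eta}(K^j)$ inside $B_{r/2}(K^j)$ during $[0,T]$. By paragraph 1 and Proposition \ref{prp:lower}, the process is in $B_{2\eta}(K^j)$ at a deterministic time $T'\le T$ with probability at least $c\exp(-(1+\gamma)(V_{ij}+(\kappa'+1)\gamma)a_\e)$. It then follows the flow, so that $X_T\in U_j$. The probability of leaving $B_{R+1}(0)$ is negligible in comparison.

Thus there is $C_0=C_0(\lambda,\kappa')$ such that for $x\in U_i$, $j\ne i$ and $V_{ij}\le\lambda$
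\begin{equation}\label{eq:pij}
e^{-(V_{ij}+C_0\gamma)a_\e}\le\PP_x(\text{the step is regular and ends in }U_j)\le e^{-(V_{ij}-C_0\gamma)a_\e}.
\end{equation}
For small $\gamma$, a step is irregular with probability at most $e^{-(\lambda+\gamma)a_\e}$. Hence the first $n_\e=\lceil e^{\lambda a_\e}\rceil$ steps are regular with high probability. Let $(Y_n)$ be the Markov chain on $\bigcup U_i$ which performs the regular steps and stays where it is instead of performing an irregular one. It can be coupled with the observations of $X$ so that, with high probability, both agree for $n_\e$ steps.

\paragraph{3. The metastable states.} We use the following result \cite[Chapter 6, Lemma 3.3]{FW}. Let a Markov chain live on a finite disjoint union of sets $\mathcal X_i$, $i\in I$, and let $I_0\subset I$. Suppose that $A^{-1}p_{ij}\le P(x,\mathcal X_j)\le Ap_{ij}$ for $x\in\mathcal X_i$, $i\notin I_0$, $j\ne i$. An $I_0$-\emph{graph} $g$ has exactly one arrow leaving each $i\notin I_0$, no other arrows and no cycles. Let $\pi(g)$ be the product of the $p_{ij}$ over its arrows. Then, from any point of $\mathcal X_i$, $i\notin I_0$, the probability of entering $\bigcup_{k\in I_0}\mathcal X_k$ first through $\mathcal X_j$ is at most
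\begin{equation}\label{eq:FW}
A^{4^{|I\setminus I_0|}}\sum_{g\text{ leads }i\text{ to }j}\pi(g)\Big/\sum_g\pi(g),
\end{equation}
provided that the denominator is positive.

Before each step we kill $Y$ independently with probability $p=e^{-\lambda a_\e}$. A killing in $U_j$ is recorded as absorption in a new state $j^\dagger$. Let $I_0$ consist of these new states. By \eqref{eq:pij} we may take $A=2e^{C_0\gamma a_\e}$, $p_{jj^\dagger}=p$, and $p_{ij}=e^{-V_{ij}a_\e}$ if $V_{ij}\le\lambda$, all other entries being zero. The graphs with $\pi(g)>0$ correspond to the forests whose arrows satisfy $V_{ij}\le\lambda$, and $-a_\e^{-1}\log\pi(g)$ is the weight of the forest. All minimal forests are of this kind, since the removal of an arrow with $V_{ij}>\lambda$ lowers the weight. If $j\notin\mathcal M(\iota,\lambda)$ and $\gamma$ is small, then \eqref{eq:FW} gives
\[
p\sum_{n\ge0}(1-p)^n\,\PP_x(Y_n\in U_j)\to0 .
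\]
Since $(1-p)^{n_\e}\to1/e$, the fraction of the grid times in $[0,t_\e]$ at which $X\in U_j$ tends to $0$ in probability.

With high probability $X$ stays in $B_{R+1}(0)$ up to time $t_\e$. Since it follows the flow, the average of $1\wedge\sup_{s\le T}|X_{kT+s}-\vp_s(X_{kT})|$ over these grid times tends to $0$ in probability. Pass to a subsequence along which these convergences hold almost surely. Any weak limit $\mu$ of the empirical measures of the points $X_{kT}$ is then $\vp_T$-invariant. By (D) it is carried by $\bigcup K^i$, and it gives no mass to the open sets $U_j$ with $j\notin\mathcal M(\iota,\lambda)$. The corresponding limit in continuous time is the $\vp$-invariant measure $T^{-1}\int_0^T(\vp_s)_*\mu\,ds$. Statement 2 is proved.

\paragraph{4. The first transition.} Call the indices $j\le\kappa$, $j\ne\iota$, \emph{targets}, and add them to $I_0$. We define the weight of a graph as $-a_\e^{-1}\log\pi(g)$. By \eqref{eq:free} there is an $I_0$-graph of weight $\lambda\wedge V_\iota$. A graph which leads $\iota$ to a state $k^\dagger$ has weight at least $\lambda$. By \eqref{eq:triangle}, a graph which leads $\iota$ to a target $j$ has weight at least $V_{\iota j}$.

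The killing time is independent of $Y$, and it exceeds $n_\e$ with probability tending to $1/e$. Hence, for small $\gamma$, formula \eqref{eq:FW} shows that the following holds with high probability, uniformly in $x\in U_\iota$. If $\lambda<V_\iota$, then $Y$ reaches no target in $n_\e$ steps. If $\lambda>V_\iota$, then it reaches a target in $n_\e$ steps, and the first target $j$ satisfies $V_{\iota j}=V_\iota$.

Let $\TT'\ge\TT$ be the first grid time at which $X$ lies in $U_j$ for a target $j$. After time $\TT$ the process follows the flow. So, with high probability, $\TT'\le\TT+C$ and both times refer to the same target. Regular steps last between $T$ and $NT$. Letting $\lambda$ tend to $V_\iota$ from both sides, we obtain statement 1.

\paragraph{5. The exponential law.} Let the noise be additive and $K^\iota=\{\fs\}$ hyperbolic. Choose an inner product with norm $\|\cdot\|$ and numbers $\alpha,\varrho>0$ such that
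\[
\langle f(x)-f(x'),x-x'\rangle\le-\alpha\|x-x'\|^2,\qquad x,x'\in\fB(3\varrho)\Subset D^\iota,
\]
where $\fB(s)=\{x\colon\|x-\fs\|<s\}$. We apply Proposition \ref{prp:upper} on $[0,1]$ with a small multiple of $a_\e$ as threshold, together with \eqref{eq:length} and Lemma \ref{lem:gronwall}.1. This gives $c_1>0$ with the following property: from any point of $\fB(\varrho)$, with probability at least $1-e^{-c_1a_\e}$, the process stays in $\fB(2\varrho)$ during $[0,1]$ and $X_1\in\fB(\varrho)$.

Fix $\lambda>V_\iota$. Take $\gamma$ and $r$ so small that $C_0\gamma<c_1/4$ and $U_\iota\subset\fB(\varrho/2)$. Let $\zeta$ be the time at which the first irregular step begins. By paragraph 4, $\TT\le\zeta\wedge e^{(\lambda+1)a_\e}$ with high probability. We claim that
\begin{equation}\label{eq:home}
\PP_x\big(X_t\notin\fB(2\varrho),\ t<\TT\wedge\zeta\big)\le e^{-c_1a_\e/4},\qquad x\in U_\iota,\ t\ge0 .
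\end{equation}
Put $t_1=e^{c_1a_\e/2}$. By \eqref{eq:free} and \eqref{eq:pij}, a step from $U_i$, $i>\kappa$, ends in some $U_j$, $j\le\kappa$, with probability at least $e^{-c_1a_\e/4}$. Hence the probability that $t<\TT\wedge\zeta$ and $X$ does not visit $U_\iota$ at a grid time in $[(t-t_1)^+,t]$ is at most $(1-e^{-c_1a_\e/4})^{t_1/(NT)-2}$. After the first such visit, $X$ stays in $\fB(2\varrho)$ for the time $t_1$, except with probability $(t_1+1)e^{-c_1a_\e}$. This proves \eqref{eq:home}.

Let $A_t$ be the time spent outside $\fB(2\varrho)$ before $t\wedge\TT\wedge\zeta$. Then $\EE_xA_t\le te^{-c_1a_\e/4}$, and $A_1=0$ with high probability. We apply Markov's inequality at the times $2^k$, $0\le k\le Ca_\e$. It follows that for each $\eta>0$, with high probability, $A_t\le\eta t$ for all $t\le\TT$.

Let $X'$ be the solution driven by the same noise and started at $x'\in U_\iota$. As the noise is additive, $\frac d{dt}(X-X')=f(X)-f(X')$. As long as $\|X-X'\|<\varrho$ and $t\le\TT$, we have for small $\eta$
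\[
\|X_t-X_t'\|\le\|x-x'\|\,e^{-\alpha(t-A_t)+CA_t}\le\|x-x'\|\,e^{-\alpha t/2}.
\]
This bound therefore persists up to $\TT$, and $X_\TT-X'_\TT\to0$ in probability. After $\TT$ the process $X'$ follows the flow, so its transition time is at most $\TT+C$ with high probability. By following the flow at the beginning, we extend this uniformly to $x,x'$ in any compact subset of $D^\iota$. For such points
\begin{equation}\label{eq:forget}
\PP_{x'}(\TT>t+C)\le\PP_x(\TT>t)+o(1)\qquad\text{uniformly in }t .
\end{equation}

Put $S_\e(t)=\PP_\fs(\TT>t)$ and $\theta_\e=\inf\{t\colon S_\e(t)\le1/e\}$, so that $\theta_\e\to\infty$. The Markov property, \eqref{eq:home} and \eqref{eq:forget} give, uniformly in $t,t'\ge0$,
\[
S_\e(t)S_\e(t'+C)-o(1)\le S_\e(t+t')\le S_\e(t)S_\e(t'-C)+o(1).
\]
Let $S$ be the right-continuous version of any subsequential limit of the monotone functions $S_\e(\theta_\e\,\cdot)$. Then $S(t+t')=S(t)S(t')$ for $t,t'>0$. Moreover $S\ge1/e$ on $(0,1)$ and $S(1)\le1/e$. Hence $S(t)=e^{-t}$. Together with \eqref{eq:forget} this proves statement 3. \qed

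\subsection{Proof of Theorem \ref{thm:reg}}

\paragraph{1. The price for $\beta<\infty$.} Put $\hat c_\e(s)=\log^+(1/s)+L(s/\e)$, so that $\hat c_\e(s)\ge(s\wedge1)a_\e$ and $a_\e\le L(1/\e)$. We use the uniform convergence theorem and Potter's bounds for regularly varying functions \cite[Section 1.5]{BGT}. By Lemma \ref{lem:price}.1, terms of the order $1+\log\omega_\e$ are negligible compared with the price of any jump. We need three estimates.

\begin{itemize}
\item[(i)] \emph{Uniformly in $0<|v|<1/\delta_\e$ we have $c_\e(v)\ge(1-o(1))\,\hat c_\e(q(v))$.} For large $|v|/\e$ this follows from (R$_\beta$), since $\delta_\e\to0$. For bounded $|v|/\e$ the term $L(q(v)/\e)$ is bounded.

\item[(ii)] \emph{There is $c>0$ such that, for each $R\ge1$ and small $\e$, $c_\e(v)\ge cR^\beta a_\e$ whenever $|v|\ge R$.} Cover each dyadic shell by a bounded number of the balls in (R$_\beta$) and sum with the help of Potter's bounds. This gives $h(r)\le e^{-cL(r)}$ for large $r$. Now use $c_\e(v)\ge-\log h(R/(2\e))$.

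\item[(iii)] \emph{For each $\eta>0$ there is $r_1$ such that, for small $\e$, each $v$ with $|v|\ge r_1\e$ admits $v'$ with $|v'-v|\le\eta|v|$ and $c_\e(v')\le(1+\eta)\hat c_\e(q(v))$.} Apply (R$_\beta$) and Lemma \ref{lem:price}.2 to the ball $B_{\eta'|z|}(z)$, where $z=v/\e$ and $\eta'$ is small.
\end{itemize}

Let $\beta<\beta'<1$. Then $\hat c_\e(s)/L(1/\e)\to s^\beta$ locally uniformly on $(0,\infty)$, and for small $\e$
\begin{equation}\label{eq:potter}
\hat c_\e(s)\ge\tfrac12s^{\beta'}L(1/\e),\qquad0<s\le1 .
\end{equation}
For large $s/\e$ this is Potter's bound. For bounded $s/\e$ the right-hand side tends to $0$ and the left-hand side to $\infty$. Consequently $a_\e\sim L(1/\e)$. In this case we put $s_\e=1$.

Let $1\le\beta<\infty$ and $s_0\in(0,1)$. Uniformly in $s\in[s_0,1]$,
\[
\hat c_\e(s)/s\sim s^{\beta-1}L(1/\e)\ge s_0^{\beta-1}L(1/\e)\sim\hat c_\e(s_0)/s_0 .
\]
Hence there are $s_\e\le s_0$ with $\hat c_\e(s_\e)\sim s_\e a_\e$. The choices $s=r\e$, with $r$ fixed and arbitrarily large, show that $a_\e=o(\e^{-1}\log(1/\e))$. This forces $s_\e/\e\to\infty$. For bounded $s\ge1$ we have $L(s/\e)\sim s^\beta L(1/\e)\ge sa_\e$. So (i) yields
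\begin{equation}\label{eq:linear}
c_\e(v)\ge(1-o(1))\,a_\e\,q(v)\qquad\text{uniformly for bounded }v .
\end{equation}

In both cases (i), (ii), and (iii) with $q(v)=s_\e$ show that $a_\e$ is a speed.

\paragraph{2. The price for $\beta=\infty$.} If $c_\e(v)<\infty$ and $\e$ is small, there is $v'\in\e\supp\nu$ with $|v'-v|\le\delta_\e|v|$. Then $|v|\le C\e$, $q(v')\le\e$ and
\begin{equation}\label{eq:bounded}
c_\e(v)\ge\log(1/(C\e))\ge(1-o(1))\,a_\e\,q(v').
\end{equation}
Conversely, by Lemma \ref{lem:price}.2 any small fixed neighbourhood of a point of $\supp\nu\setminus\{0\}$ contains a point $z'$ with $c_\e(\e z')\le(1+o(1))\log(1/\e)$. Again $a_\e$ is a speed.

\paragraph{3. Approximation of routes.} We prove two statements for fixed $T,M,\eta>0$ and small $\e$.

\begin{itemize}
\item[(A)] Let $u$ have duration at most $T$, price at most $Ma_\e$, and a path in a fixed bounded set. Then a limit route $\bar u$ from the same point ends within distance $\eta$ of the endpoint of $u$, and $c(\bar u)\le c_\e(u)/a_\e+\eta$.
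\item[(B)] Let $\bar u$ be a fixed limit route of finite price from a fixed point. Then a route $u$ of the same duration and of bounded length from the same point ends within distance $\eta$ of the endpoint of $\bar u$, and $c_\e(u)\le(c(\bar u)+\eta)a_\e$.
\end{itemize}

The paths constructed below stay close to each other, including the integral curves that define $\bar g_v$, so we may use a cut-off. Lemma \ref{lem:gronwall}.1 holds also for the maps $\bar g_v$. Since $|g_v-\bar g_v|\le C|v|^2$, exchanging $g$ and $\bar g$ moves the endpoint by at most $C\sum|v_k|^2$. In (A) the jumps and the length of $u$ are bounded, by (ii), paragraph 2 and \eqref{eq:length}.

\emph{Case $\beta<1$.} By (i) and \eqref{eq:potter}, the jumps of $u$ below a small size $s_0$ have a total size of at most $CMs_0^{1-\beta'}$. We delete them. The other jumps satisfy $c_\e(v)\ge(1-o(1))a_\e q(v)^\beta$, which gives (A). Statement (B) follows from (iii).

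\emph{Case $1\le\beta<\infty$.} In (A) take $\bar u=u$ and use \eqref{eq:linear}. For $\beta=1$ the two paths coincide. For $\beta>1$ we have $a_\e=o(L(1/\e))$. By (i) the largest jump of $u$ tends to $0$ uniformly, and so does $\sum|v_k|^2$.

For (B) let $v$ be a jump of $\bar u$, and put $w=s_\e v/q(v)$ and $n=\lfloor q(v)/s_\e\rfloor$. Replace $v$ by $n$ consecutive copies of the vector $w'$ given by (iii) for $w$ and a small $\eta'$. Their price is at most $(1+\eta'+o(1))q(v)a_\e$. Since $\bar g_v=\bar g_w^{\,n}\circ\bar g_{v-nw}$, the endpoint moves by at most $C(\eta'+s_0)$.

\emph{Case $\beta=\infty$.} In (A) replace each $v$ by the vector $v'$ of \eqref{eq:bounded}. This moves the endpoint by at most $C(\delta_\e+\e)$. In (B) write $v=q(v)z$ with $z\in\supp\nu$, and replace $v$ by $\lfloor q(v)/\e\rfloor$ copies of $\e z'$, with $z'$ close to $z$ as in paragraph 2.

\paragraph{4. Conclusion of the proof.} For statement 1 we apply Theorem \ref{thm:exit} with open sets $O'_\pm$ such that $O_-\Subset O_-'\Subset O\Subset O_+'\Subset O_+$. By (B), $\limsup V_\e(K,(O_+')^c)/a_\e\le V(K,O_+^c)$. Now take an almost optimal route from $K$ out of $O_-'$, stopped at its first exit. By Lemmas \ref{lem:linger} and \ref{lem:start}, a final piece of bounded duration leads from a point of $K$ out of a fixed neighbourhood of $\overline{O_-}$. So (A) gives $\liminf V_\e(K,(O_-')^c)/a_\e\ge V(K,O_-^c)$.

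For statement 2 let $\bar V_{ij}=\lim_{r\to0}V(B_r(K^i),B_r(K^j))$. By (B) the last expression in \eqref{eq:Vij} is at most $\bar V_{ij}$. Suppose that the expression with the lower limit is smaller than $\bar V_{ij}$. Then there is a sequence $\e_n\to0$ along which all the limits \eqref{eq:Vij} exist and $V_{ij}<\bar V_{ij}$. Paragraph 1 of Section \ref{sec:meta} provides routes of bounded duration from $K^i$ to $B_\eta(K^j)$ whose price is at most $(V_{ij}+(\kappa'+1)\gamma)a_{\e_n}$, for arbitrarily small $\gamma$ and $\eta$. By (A) we get $\bar V_{ij}\le V_{ij}$, a contradiction.

For statement 3 it suffices to show that, for small $r$, any $x,y\in\overline{B_r(K^i)}$ are joined by a limit route of duration at most $T(r)$ and price at most $Cr^{\beta\wedge1}$. Then (S.3) follows from (B), Lemma \ref{lem:gronwall}.1 and compactness. In case (a) choose a finite orbit segment in $K^i$ which consists of two consecutive $r$-dense parts. By the implicit function theorem, a jump of size at most $Cr$ leads from $x$ to the first part, and another one leads from the second part to $y$. In case (b) there are times $t_1<\dots<t_n$ in $[0,1]$ such that the ranges of the matrices $e^{(1-t_k)A}\sigma(\fs)$ span $\RR^d$. The position at time $1$, as a function of the jumps made at these times, is therefore a submersion at $x=\fs$, $v_k=0$. The implicit function theorem applies again.

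For statement 4, a route of price at most $Ma_\e$ has bounded jumps by (ii) and paragraph 2, and bounded length by \eqref{eq:length}. Hence $\Psi$ stays bounded along its paths from $\bigcup B_1(K^i)$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:linger}}

For each $x\in Q$ there is $k\ge1$ with $\vp_{kT}(x)\in U$. By Lemma \ref{lem:gronwall}.1 the same holds for nearby initial points and for routes of small length. By compactness there are $N_0$ and $\ell_0>0$ such that every route of duration $N_0T$ and length at most $\ell_0$ which starts in $Q$ lies in $U$ at one of the times $T,\dots,N_0T$. Among $\lfloor\ell/\ell_0\rfloor+1$ consecutive time intervals $(jN_0T,(j+1)N_0T]$, at least one carries jumps of total size at most $\ell_0$. Hence $N=(\lfloor\ell/\ell_0\rfloor+1)N_0$ has the required property. \qed

\subsection{Proof of Lemma \ref{lem:start}}

We first show that there is a constant $C_1$, independent of the duration of $u$, such that
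\begin{equation}\label{eq:deriv}
\|D\Phi_u(x)\|\le C_1
\end{equation}
whenever $|u|\le\ell$ and the path from $x$ stays in $O_2$, except possibly for its final point.

By hyperbolicity there is $T_0$ with $\dist(\vp_{T_0}(x),K)\le\frac12\dist(x,K)$ on $\overline{O_2}$. The function $x\mapsto\int_0^{T_0}\dist(\vp_t(x),K)\,dt$ is non-negative and locally Lipschitz. In $O_2$ its derivative along the flow is at most $-\frac12\dist(\cdot,K)$, and a jump $v$ increases it by at most $C|v|$. Therefore
\begin{equation}\label{eq:intdist}
\int\dist(y_t,K)\,dt\le C(1+\ell).
\end{equation}

There is a $C^2$ Riemannian metric on $\RR^d$ in which the linearized flow along $K$ does not expand any vector. For an equilibrium we take an adapted inner product. For a cycle we write a vector at $x\in K$ as $\xi=bf(x)+\xi^s$, with $\xi^s$ in the stable subspace, and put
\[
|\xi|_x^2=b^2+\int_0^\infty|D\vp_t(x)\xi^s|^2\,dt .
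\]
This form is $C^2$ along the cycle by Floquet theory, and we extend it by a partition of unity.

In this metric the maximal logarithmic growth rate of tangent vectors under the flow is a locally Lipschitz function of the base point. It is non-positive on $K$, hence at most $C\dist(\cdot,K)$ on $O_2$. A jump $v$ multiplies the length of a tangent vector by at most $1+C|v|$. Together with \eqref{eq:intdist} this proves \eqref{eq:deriv}.

Now let $r$ be so small that $B_{3r}(K)\subset O_1$ and $C_1r<\dist(O_1,O_2^c)$. Run the route from all points of the segment $[x,x']$, and stop it at the first moment at which one of these paths leaves $O_2$. By \eqref{eq:deriv} the image of the segment then has diameter at most $C_1r$. It contains a point of $O_2^c$, so the image of $x'$ lies outside $O_1$. \qed

\end{document}
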